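# The Ultimate Qubit Rate Limit for Quantum Data Transmission with Random Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identical carriers that suffer random delays arrive out of order, which limits the speed of quantum data transmission. Tang and Yu showed that error correction raises this limit, but for any fixed code their rate vanishes with the tolerated error. Here the limit over all schemes is determined within a factor of three. For exponential delays of mean $1/a$, the quantum capacity of one path lies between $\frac32a\log_2e$ and $\frac92a\log_2e$ qubits per unit time. The lower bound is approached, with vanishing error, by bursts of carriers polarized along alternating axes. The upper bound is a strong converse that holds at every carrier flux, even with two-way classical communication. Both bounds extend to every log-concave delay density, whose capacity is finite exactly when its tail exponent is finite. Lévy delays are also shown to have a positive, finite capacity.

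## I. Introduction

The direct way to speed up quantum data transmission (QDT) is to emit the carriers closer together. Once their spacing is comparable to the spread of their travel times, however, the receiver can no longer tell which carrier is which.

Tang and Yu [1] called such a mix-up a qubits distinguishing error (QDE) and observed that stabilizer measurements convert it into Pauli errors. Let $N_m$ be the un-encoded rate at a tolerated QDE probability $q$. For an exponential distribution model (EDM), they estimated that a code correcting a small number $r$ of errors approaches $(r+1)N_m$. For a Lévy distribution model (LDM), they obtained $13.3N_m$ with the five-qubit code at $q=0.01$. These rates tend to zero with $q$, and they describe particular codes. They leave open how fast reliable QDT can be, and whether a large enough flux removes the limit altogether.

Related problems have been studied from several sides. Permutation-invariant codes are immune to exchanges inside a block [2] and can correct insertions and deletions [3]. Zero-error classical messages under a group of reorderings of quantum carriers are counted in Ref. [4]. Rose and Mian [5] treated classical communication with randomly delayed tokens, and quantum queue-channels [6] describe qubits that decohere but keep their order. To our knowledge, none of this work determines the quantum rate of a stream that is reordered by its delays.

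In this paper we give a faster encoding-measurement-decoding scheme, in which each burst of carriers records part of the information that leaks from the previous one. We then prove that no scheme can exceed its limiting rate by more than a factor of three for log-concave delays.

## II. Random delays as the limitation in fast quantum data transmission

Alice sends qubits to Bob along $w$ distinguishable paths. Each qubit is delayed by an independent nonnegative time with density $f$ and distribution function $F$. Bob learns the path and arrival time of each qubit, but not which emission it came from. As in Ref. [1], times are classical and there is no other noise. Several qubits may be emitted at once. The two models of Ref. [1] are

$$f^{\rm EDM}(t)=ae^{-at},\qquad f^{\rm LDM}(t)=\sqrt{\frac{c}{2\pi}}\,t^{-3/2}e^{-c/2t}.$$

A protocol starts without shared entanglement and emits at most $n_{\rm tot}$ qubits. At time $T$ it outputs a state $\rho$ with fidelity $\mathcal F=\langle\Phi_K|\rho|\Phi_K\rangle$, where $\Phi_K$ is maximally entangled of Schmidt rank $K$. This also covers the sending of data, since entanglement permits teleportation and forward classical messages do not increase quantum capacity [7].

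The capacity per path $Q$ is the supremum of the asymptotic rates $(\ln K)/(wT)$ attainable with $\mathcal F\to1$ as $T\to\infty$. The flux $n_{\rm tot}/T$ must stay bounded but may be arbitrarily large. We write $Q_\leftrightarrow$ when two-way classical communication and adaptive emission times are allowed. Rates are in nats, so division by $\ln2$ gives qubits. We prove three statements.

**(a) Achievable rates.** Put $\varphi(t)=F(t)^2/[1-F(t)^2]$. For every delay density and every $l$ with $F(l)>0$,

$$Q\ge\frac1l\ln\frac{\sqrt{2\varphi(l)\varphi(2l)}}{e}\qquad\text{and}\qquad Q\ge\frac1l\ln\frac{2\varphi(l)}{e}.\tag{1}$$

**(b) Strong converse.** If $e^{bt}f(t)$ is nondecreasing, every two-way assisted protocol obeys

$$\ln K\le\frac92\left[wbT+\sqrt{\frac{2wbT}{\mathcal F}}+w(1+\ln n_{\rm tot})\right]+\ln\frac2{\mathcal F}.\tag{2}$$

**(c) The rate limit.** Let $f$ be log-concave, with tail exponent $a=-\lim_{t\to\infty}t^{-1}\ln[1-F(t)]\in(0,\infty]$. Then

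$$\tfrac32\,a\le Q\le Q_\leftrightarrow\le\tfrac92\,a.\tag{3}$$

Sections III–V prove (a), for which one path suffices. Section VI proves (b) and (c).

## III. Encoding the quantum data in bursts with alternating axes

We use the standard correspondence between a highly polarized spin and an oscillator. It has been applied to spin codes in Refs. [8,9] and to the depolarizing channel in Ref. [10].

Let $X,Y,Z$ be the Pauli operators. For a burst of $N$ qubits, let $|D_s\rangle$ be the normalized symmetric state with $s$ qubits in $|1\rangle$. Alice keeps a reference oscillator with $[x,p]=i$ and prepares

$$|\psi\rangle\propto\sum_{s=0}^{\nu}\lambda^s|s\rangle|D_s\rangle,\qquad 0<\lambda<1.$$

The operator $J=\sum_\alpha|1\rangle\langle0|_\alpha$ satisfies $J|D_s\rangle=\sqrt{(s+1)(N-s)}\,|D_{s+1}\rangle$. For fixed $\nu$ and $N\to\infty$, the sums $\sum_\alpha X_\alpha/\sqrt{2N}$ and $\sum_\alpha Y_\alpha/\sqrt{2N}$ therefore act as the quadratures $x',p'$ of a second oscillator. The state becomes a truncated two-mode squeezed vacuum. Without truncation, both $x'-x$ and $p'+p$ have mean square $(1-\lambda)/(1+\lambda)$.

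Alice emits independent bursts $j=0,1,\dots,M$ at times $jl$. **For odd $j$ she first applies a Hadamard gate to every qubit.** Set $\tau_j=X$ for even $j$ and $\tau_j=Z$ for odd $j$. Burst $j$ is then polarized along $\tau_{j+1}$: at most $\nu$ of its qubits have $\tau_{j+1}=-1$.

Let $\hat X_j$ and $\hat Y_j$ be the sums of $\tau_j$ and $Y$ over burst $j$, divided by $\sqrt{2N}$. Given $\delta>0$, choose $\lambda$ close to 1 and then $\nu$ large. For all large $N$, the state $\psi_j$ of burst $j$ and its reference satisfies

$$\|(\hat X_j-x_j)\psi_j\|\le\delta,\qquad\|(\hat Y_j+(-1)^jp_j)\psi_j\|\le\delta,\qquad\langle\hat X_j\rangle=0.\tag{4}$$

The last burst carries no data, and Bob stops at $T=(M+1)l$.

## IV. Collective measurements to turn the QDEs into small shifts

We show that Bob can estimate either all the $p_j$ or all the $x_j$, for $j<M$.

Call $[kl,(k+1)l)$ window $k$. A qubit of burst $j$ arrives there with probability $\pi_{k-j}$, where $\pi_i=F((i+1)l)-F(il)$ vanishes for $i<0$. Let $n_k$ be the number of qubits in window $k$. Let $S_k$, $Y_k$ and $L_k$ be the sums of $\tau_k$, $Y$ and $\tau_{k+1}$ over these qubits.

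For given delays these are operators on the emitted qubits. We write $\|A\|_2^2=\mathbb E\langle A^2\rangle$, where $\mathbb E$ averages over the delays. If $\chi_\alpha$ indicates that qubit $\alpha$ arrives in a given interval, independence of the delays gives

$$\Big\|\sum_\alpha(\chi_\alpha-\mathbb E\chi_\alpha)O_\alpha\Big\|_2^2=\sum_\alpha{\rm Var}(\chi_\alpha)\,\langle O_\alpha^2\rangle\tag{5}$$

for any one-qubit observable $O$. This holds however entangled the qubits are.

*First measurement.* Bob measures all the $Y_k$. Define

$$\epsilon_k=\frac{Y_k}{\sqrt{2N}}+\sum_{j\le k}(-1)^j\pi_{k-j}\,p_j.$$

Replacing each indicator in $Y_k$ by its mean leaves a term of norm at most $\delta$, by Eq. (4). By Eq. (5), the remainder has squared norm at most $\frac12\sum_i\pi_i(1-\pi_i)$. Hence

$$\|\epsilon_k\|_2\le\sqrt v+\delta,\qquad v=\tfrac12[1-F(l)^2].\tag{6}$$

*Second measurement.* The data axis $\tau_k$ of burst $k$ is the polarization axis of burst $k+1$. Late qubits of burst $k$ therefore change the length of the spin in window $k+1$, and Bob can read this change.

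The sum of $\tau_k$ over windows $k$ and $k+1$ is $S_k+L_{k+1}$. Since $L_{k+1}$ does not commute with $S_{k+1}$, we introduce

$$\tilde L_k=\frac{L_k^2+Y_k^2+\mu_k^2}{2\mu_k}=L_k+\frac{(L_k-\mu_k)^2+Y_k^2}{2\mu_k},\qquad\mu_k=N\sum_{j\equiv k}\pi_{k-j}.\tag{7}$$

Here $j\equiv k$ means that $0\le j\le k$ and $k-j$ is even. The total spin $S_k^2+Y_k^2+L_k^2$ commutes with $S_k$, and hence so does $\tilde L_k$. Bob can therefore measure all the $S_k$ and $\tilde L_k$ together. Appendix A shows that $\|\tilde L_k-L_k\|_2=O(1)$ as $N\to\infty$, uniformly in $k$ and $M$.

Put $r_i=\pi_i+\pi_{i+1}$ for $i\ge-1$. Then $r_0=F(2l)$, and the $r_i$ of each parity sum to 1. Define

$$\epsilon'_k=\frac{S_k+\tilde L_{k+1}-n_k-n_{k+1}+N\sum_{j\equiv k}r_{k-j}}{\sqrt{2N}}-\sum_{j\equiv k}r_{k-j}\,x_j.$$

Replacing $\tilde L_{k+1}$ by $L_{k+1}$ changes this by $O(N^{-1/2})$. The first four terms of the numerator then form the sum of $\tau_k-1$ over the two windows, which a qubit of burst $j$ enters with probability $r_{k-j}$.

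Replace the indicators by their means. Bursts with the parity of $k$ then contribute norm at most $\delta$, and the others at most $2\nu/\sqrt{2N}$.

For the remainder we use Eq. (5). The sum of $\langle(\tau_k-1)^2\rangle$ over a burst equals $2N$ if the burst has the parity of $k$, and is at most $4\nu$ otherwise. The squared norm is thus at most $\sum_{i\text{ even}}r_i(1-r_i)+2\nu/N$. For large $N$ we obtain

$$\|\epsilon'_k\|_2\le\sqrt{v'}+2\delta,\qquad v'=1-F(2l)^2.\tag{8}$$

This quadrature is protected as though the spacing were $2l$, although a burst is sent in every interval $l$. That is the origin of the factor $3/2$ in Eq. (3).

Now fix $N$. Appendix A also shows that, with probability tending to 1 as $M\to\infty$, the respective measurements give

$$\frac1M\sum_{k<M}\epsilon_k^2\le(\sqrt v+3\delta)^2,\qquad\frac1M\sum_{k<M}\epsilon_k'^2\le(\sqrt{v'}+3\delta)^2.\tag{9}$$

## V. Decoding the information

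We concatenate Gottesman-Kitaev-Preskill qudits with a random Calderbank-Shor-Steane (CSS) code, adapting the volume and coding arguments of Refs. [11,12].

Take a large prime $d$ and put $\Delta=\sqrt{2\pi/d}$. On each reference oscillator define

$$U=e^{2\pi i\lfloor x/\Delta\rfloor/d}=e^{i\Delta(x-\bar x)},\qquad V=e^{2\pi i\lfloor p/\Delta\rfloor/d}=e^{i\Delta(p-\bar p)},$$

where $\bar x,\bar p$ are the residues modulo $\Delta$. The residues are functions of $e^{id\Delta x}$ and $e^{id\Delta p}$, so they commute with each other and with $e^{i\Delta x}$ and $e^{i\Delta p}$. Hence $U^d=V^d=I$ and $UV=e^{-2\pi i/d}VU$. Thus $\lfloor x/\Delta\rfloor$ and $\lfloor p/\Delta\rfloor$, taken modulo $d$, are conjugate observables of a qudit subsystem (compare Ref. [13]).

By Eq. (9), the first measurement confines $\mathbf p=(p_0,\dots,p_{M-1})$, with high probability, to an ellipsoid

$$|G\mathbf p-\mathbf y|\le\sqrt M(\sqrt v+3\delta),$$

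where Bob knows $\mathbf y$. The matrix $G$ is triangular with $|\det G|=F(l)^M$. Its norm is at most 1, because its absolute row and column sums are at most 1.

Every grid cube of side $\Delta$ that meets this ellipsoid lies inside the one with radius larger by $\Delta\sqrt M$. A ball of radius $R\sqrt M$ has volume at most $(2\pi eR^2)^{M/2}$. Bob can therefore list at most

$$\mathcal L=\left[\frac{e\,d\,(\sqrt v+3\delta+\Delta)^2}{F(l)^2}\right]^{M/2}$$

candidates for Alice's string of $V$ values. The second measurement gives a list for her $U$ values. Its size bound $\mathcal L'$ has $v'$ and $F(2l)$ in place of $v$ and $F(l)$.

Choose uniformly a pair of mutually orthogonal subspaces of $\mathbb F_d^M$, of dimensions $\lceil\log_d(M\mathcal L)\rceil$ and $\lceil\log_d(M\mathcal L')\rceil$. Such pairs exist for large $M$ whenever the leading term of Eq. (10) below is positive. They define commuting checks of type $V$ and type $U$, which Alice measures and announces.

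Each subspace is uniformly distributed. If its dimension is $m$, a given wrong candidate passes its checks with probability at most $d^{-m}$. In either measurement, the chance that any wrong candidate survives is thus at most $1/M$. For some choice of the subspaces, Bob can therefore guess either of the two conjugate logical strings, with probabilities $P_1,P_2\to1$.

Renes [14] proved that if Bob can guess two Fourier-conjugate observables of a finite system with probabilities $P_1$ and $P_2$, then he has a local operation that yields maximal entanglement with fidelity satisfying

$$\arccos\sqrt{\mathcal F}\le\arccos P_1+\arccos P_2.$$

The operation performs the two guessing measurements coherently, one after the other, and applies equally to strings of qudits. Hence $\mathcal F\to1$. The announcement can be dropped, because Alice can fix the best syndrome in advance and prepare the corresponding state directly.

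The logical dimension satisfies

$$\ln K=M\ln\frac{F(l)F(2l)}{e(\sqrt v+3\delta+\Delta)(\sqrt{v'}+3\delta+\Delta)}-O(\ln M).\tag{10}$$

Dividing by $T$, letting $M\to\infty$ and then letting $\delta,\Delta\to0$ proves the first bound in Eq. (1). For the second bound, omit the Hadamard gates and use the first measurement for both quadratures. This replaces $F(2l)$ and $v'$ by $F(l)$ and $v$.

## VI. Rate upper bound evaluation

### A. A bound for all protocols

If $h(t)=e^{bt}f(t)$ is nondecreasing, then $f$ is the convolution of $be^{-bt}$ with the probability measure $b^{-1}e^{-bt}dh(t)$, where $h=0$ for $t<0$. Alice can produce the second part of the delay herself by holding each qubit. It is thus enough to prove Eq. (2) for exponential delays of rate $b$.

Such delays are memoryless. If a path holds $m$ qubits, the next arrival occurs at rate $bm$ and is equally likely to be any of them. We may therefore permute the qubits in flight at random after each emission, and hand the last one to Bob at each arrival.

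Suppose $n-1$ qubits are in flight in the state $\sigma^{\otimes(n-1)}$. The next emission acts on the new qubit as

$$\mathcal S_\sigma(A)=\frac1n\sum_{k=1}^n\sigma^{\otimes(k-1)}\otimes A\otimes\sigma^{\otimes(n-k)}.$$

For a full-rank qubit state put $\Psi(\sigma)=(4\det\sigma)^{-3/2}\ge1$. The following inequality is proved in Appendix B.

**Emission lemma.** *For every $n\ge1$ and every full-rank $\sigma$, there is a measure $E(d\sigma')$ on full-rank qubit states, with values in the positive qubit operators, such that*

$$\mathcal S_\sigma(\cdot)\le\int{\rm Tr}[E(d\sigma')\,\cdot\,]\;\sigma'^{\otimes n},\qquad\int\Psi(\sigma')E(d\sigma')\le e^{9/(2n)}\Psi(\sigma)I.\tag{11}$$

*The first inequality means that the difference is completely positive.*

Domination by measure-and-prepare maps underlies the converse of Christandl and Müller-Hermes [15], and domination by mixtures of tensor powers is the idea of the postselection technique [16]. The new ingredient is the potential $\Psi$, which makes the cost of one emission proportional to $1/n$.

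Given a protocol, define a comparison process with the same local operations and the same arrival rates. Each path carries a classical label $\sigma$, initially $I/2$.

- At an emission, the qubit is measured with the operators $e^{-9/(2n)}\Psi(\sigma')E(d\sigma')/\Psi(\sigma)$, and the outcome $\sigma'$ becomes the label. These operators integrate to at most $I$. The process aborts on the missing outcome.
- At an arrival, Bob receives a fresh qubit in the state given by the label.

This process uses only local operations and classical communication. Its output is separable and has overlap at most $1/K$ with $\Phi_K$.

A *history* lists all emissions, arrivals and outcomes of the protocol's local operations. Let $\Lambda$ be the sum of $1/n$ over its emissions, where $n$ is the occupation of the path just after the emission. For each history, let $\rho$ be the true unnormalized state, including the qubits in flight. Let $\omega(d\sigma)$ be the unnormalized state of Alice and Bob in the comparison process, with label $\sigma$. For one path we claim

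$$\rho\le e^{9\Lambda/2}\int\frac{\omega(d\sigma)\otimes\sigma^{\otimes m}}{\Psi(\sigma)}.\tag{12}$$

For $w$ paths there is one factor $\sigma^{\otimes m}/\Psi(\sigma)$ for each path.

The claim holds initially. Local operations and arrivals are completely positive and preserve the form of the right side. The timing probabilities multiply both sides equally. An emission preserves the claim by Eq. (11), so Eq. (12) follows by induction. Summing over the histories with $\Lambda\le s$ and using $\Psi\ge1$ gives

$$\mathcal F\le\Pr(\Lambda>s)+e^{9s/2}/K.\tag{13}$$

It remains to bound $\Lambda$. Match each emission that raises an occupation to $n$ with the next arrival that lowers it from $n$. On a path with final occupation $m$, the unmatched emissions contribute $\sum_{n\le m}1/n\le1+\ln n_{\rm tot}$. Hence

$$\Lambda\le\Lambda'+w(1+\ln n_{\rm tot}),$$

where $\Lambda'$ sums $1/m$ over the arrivals, with $m$ the occupation just before each.

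On each nonempty path, $\Lambda'$ jumps by $1/m$ at rate $bm$, so its drift is $b$ whatever the flux. Thus $\Lambda'$ is at most $wbT$ plus a mean-zero martingale. Each such path adds variance at rate $b/m\le b$, so the martingale has variance at most $wbT$. Chebyshev's inequality gives

$$\Pr\left(\Lambda'>wbT+\sqrt{2wbT/\mathcal F}\right)\le\mathcal F/2.$$

Taking $s$ to be the square bracket of Eq. (2) in Eq. (13) proves Eq. (2). In particular, the fidelity tends to zero at every rate above $9b/2$.

### B. The two distribution models

For a tail exponent $a$, we have $l^{-1}\ln\varphi(l)\to a$. The first bound in Eq. (1) then tends to $3a/2$ as $l\to\infty$. For a log-concave density with finite $a$, Eq. (2) applies with $b=a$ (Appendix C). This proves Eq. (3), which includes the EDM.

For the LDM, Eq. (2) applies with $b=9/(8c)$, and we use the second bound in Eq. (1) at $l=25c$. Table I collects the values.

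| | EDM | LDM |
|---|---|---|
| Un-encoded, $q=0.01$ [1] | $0.26a$ | $0.00063/c$ |
| Five-qubit code, $q=0.01$ [1] | $0.38a$ | $0.0084/c$ |
| Achievable on one path, vanishing error | $2.16a$ | $0.033/c$ |
| Upper bound for one path | $6.50a$ | $7.31/c$ |

*Table I. Rates in qubits per unit time.*

Ref. [1] evaluates the QDE probability path by path, with one physical qubit of each block on each path. Given the same five paths, the present scheme is about 28 times faster than the five-qubit code for the EDM, and about 20 times faster for the LDM. We omit the entry $146.8N_m$ of Ref. [1], which has the five-qubit code correct two errors. Our five-path rate exceeds it as well.

For the EDM, our rate per path equals $\frac32\log_2(1/2q)\,N_m$, so the gain over the un-encoded rate is unbounded as $q\to0$. Better codes for the Pauli errors of Ref. [1] would not reach it. Treating QDEs as independent depolarizing events of probability $p=\frac12e^{-al}$ allows at most $\max(0,1-3p)$ qubits per carrier [17]. Since $1-\frac32e^{-al}\le al/2$, this gives at most $0.5a$ qubits per unit time on each path.

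## VII. Discussion

Random reordering sets a finite qubit rate limit for exponential and Lévy delays. Neither a higher flux nor feedback removes it. For log-concave delays the limit is fixed, within a factor of three, by the tail exponent alone. If the tail decays faster than every exponential, the rate can be made arbitrarily large by raising the flux.

Our scheme also improves on isolating permutation-invariant blocks. In the EDM, the symmetric subspace of $N$ qubits holds $\ln(N+1)$ nats and needs a time of about $(\ln N)/a$ to arrive completely, which gives the rate $a$. Letting bursts with alternating axes overlap gives $3a/2$.

We have not determined the exact constant in Eq. (3), although we conjecture that it is $3/2$. The gap for the LDM is much wider. The scheme needs large entangled bursts and long blocks, and we have not given an efficient decoder or included carrier loss.

## Appendix A. Moment estimates for the collective measurements

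*(i) The error in Eq. (7).* The operator $L_k$ involves only $\tau_{k+1}$. We may therefore treat the eigenvalues $t_\alpha=\pm1$ of $\tau_{k+1}$ as classical variables independent of the delays. Then

$$L_k-\mu_k=\sum_j\pi_{k-j}T_j+\sum_\alpha(\chi_\alpha-\mathbb E\chi_\alpha)t_\alpha,$$

where $T_j$ is the sum of $t_\alpha$ over burst $j$, minus $N$ if $j\equiv k$.

If $j\equiv k$, then $|T_j|\le2\nu$. Otherwise $T_j$ acts as $J+J^\dagger$ on a state with at most $\nu$ excitations, so its fourth moment is at most $[4N(\nu+2)]^2$. By Minkowski's inequality, the first sum has fourth moment $O(N^2)$.

Given the $t_\alpha$, the second sum has independent centered terms bounded by 1, with total variance at most $N$. Its fourth moment is at most $3N^2+N$.

Hence $\|(L_k-\mu_k)^2\|_2=O(N)$, and the same argument gives $\|Y_k^2\|_2=O(N)$. Since $\mu_k\ge NF(l)$, we obtain $\|\tilde L_k-L_k\|_2=O(1)$.

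*(ii) Proof of Eq. (9).* Fix $N$, and let $A_k$ stand for $\epsilon_k$ or for $\epsilon'_k$. Within either family the operators commute.

The qubit part of $A_k$ is bounded by a fixed polynomial in $n_k+n_{k+1}$. This count is a sum of independent indicators with mean at most $2N$. The oscillator part has coefficients of total modulus at most 1. Every moment of $A_k$ is therefore bounded uniformly in $k$ and $M$.

Form $A_{k,h}$ by omitting the qubits and quadratures of the bursts $j<k-h$, keeping all constants. It obeys the same moment bounds. The qubit part changes with probability at most $2N[1-F(hl)]$, and the omitted coefficients have total modulus at most $1-F(hl)$. By Hölder's inequality, $\|A_k^2-A_{k,h}^2\|_2\to0$ uniformly as $h\to\infty$.

For $|k-k'|>h+1$, the operators $A_{k,h}^2$ and $A_{k',h}^2$ involve disjoint sets of bursts and delays, so they are uncorrelated. By the Cauchy-Schwarz inequality, the covariance of $A_k^2$ and $A_{k'}^2$ tends to zero uniformly as $|k-k'|\to\infty$. The variance of $M^{-1}\sum_kA_k^2$ thus tends to zero. Equation (9) follows from Eqs. (6) and (8) and Chebyshev's inequality.

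## Appendix B. Proof of the emission lemma

Choose a basis with $\sigma={\rm diag}(s_0,s_1)$ and $s_0\ge\frac12$. Put $\Sigma=\sigma^{\otimes n}$ and $z=1/(n+3)\le\frac14$. On the $n$ qubits, let $\hat n_i$ count those in $|i\rangle$, and let $J=\sum_\alpha|1\rangle\langle0|_\alpha$.

The Choi matrix of $nz\,\mathcal S_\sigma$, whose blocks are $nz\,\mathcal S_\sigma(|i\rangle\langle j|)$, equals $C_1+C_2$ with

$$C_1=\sum_{i=0}^1|i\rangle\langle i|\otimes\Big(\frac{z\hat n_i}{s_i}-\frac23\Big)\Sigma,\qquad C_2=\begin{pmatrix}\frac23\Sigma&\frac z{s_0}\Sigma J^\dagger\\[2pt]\frac z{s_0}J\Sigma&\frac23\Sigma\end{pmatrix}.$$

We dominate each part by terms $P\otimes W^{\otimes n}$ with $P\ge0$ and $W>0$. Such a term is the Choi matrix of the map that measures $({\rm Tr}\,W)^nP^{\mathsf T}$ and prepares $n$ copies of $W/{\rm Tr}\,W$. Its contribution to $\int\Psi\,dE/\Psi(\sigma)$, which we call its cost, is $\Gamma(W)P^{\mathsf T}$, where

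$$\Gamma(W)=({\rm Tr}\,W)^{1/z}\,(\det\sigma/\det W)^{3/2}.$$

*(i) The part $C_1$.* Fix $i$, and put

$$W_i=\sigma+3z|i\rangle\langle i|,\qquad e^u=1+3z/s_i,\qquad\xi=u/(e^u-1).$$

Then $W_i^{\otimes n}=e^{u\hat n_i}\Sigma$. The inequality $y\le e^{y-1}$ gives

$$\Big(\frac{z\hat n_i}{s_i}-\frac23\Big)\Sigma=\frac{u\hat n_i-2\xi}{3\xi}\,\Sigma\le\kappa_iW_i^{\otimes n},\qquad\kappa_i=\frac{e^{-2\xi-1}}{3\xi}.$$

Let $t=u/2$ and $g(t)=\ln(\sinh t/t)$. This is the cumulant generating function of the uniform law on $[-1,1]$, so convexity gives $0\le g\le tg'$. Also $-\ln\xi=t+g$ and $\xi=tg'+1-t$. Therefore

$$\ln[3\kappa_i\Gamma(W_i)]=\frac{\ln(1+3z)}z-3+g-2tg'\le-\frac92z+9z^2=:\beta_1,$$

where we used $\ln(1+y)\le y-y^2/2+y^3/3$. So $C_1$ is dominated at cost at most $\frac13e^{\beta_1}I$.

*(ii) The part $C_2$.* Put

$$\gamma=(1-z^2)^{-1/2},\qquad\varrho=\frac{3z}{2s_0(1+z)\gamma}.$$

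For $\theta\in[0,2\pi)$ define

$$|v_\theta\rangle=\gamma|0\rangle+e^{-i\theta}|1\rangle,\qquad H_\theta=I+\varrho e^{i\theta}|1\rangle\langle0|,\qquad W_\theta=H_\theta\sigma H_\theta^\dagger.$$

Since $H_\theta^{\otimes n}=\exp(\varrho e^{i\theta}J)$, we have

$$|v_\theta\rangle\langle v_\theta|\otimes W_\theta^{\otimes n}=B_\theta B_\theta^\dagger,\qquad B_\theta=|v_\theta\rangle\otimes\exp(\varrho e^{i\theta}J)\,\Sigma^{1/2}.$$

Apply Parseval's identity and keep only the frequencies $-1$ and $0$ of $B_\theta$. This gives

$$\int\frac{d\theta}{2\pi}B_\theta B_\theta^\dagger\ge\begin{pmatrix}\gamma^2\Sigma&\gamma\varrho\,\Sigma J^\dagger\\ \gamma\varrho\,J\Sigma&\Sigma+\varrho^2J\Sigma J^\dagger\end{pmatrix}=\frac32C_2+RR^\dagger,\qquad R=\begin{pmatrix}-z\gamma\,\Sigma^{1/2}\\ \varrho\,J\Sigma^{1/2}\end{pmatrix}.$$

Thus $C_2$ is dominated by $\frac23$ times the integral. To find the cost, note that $\det W_\theta=\det\sigma$ and

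$${\rm Tr}\,W_\theta=1+s_0\varrho^2\le1+\frac92z^2\,\frac{1-z}{1+z}.$$

The average of $|v_\theta\rangle\langle v_\theta|$ is at most $\gamma^2I$. For $z\le\frac14$ we have $\frac{1-z}{1+z}\le1-\frac85z$ and $\ln\gamma^2\le\frac{16}{15}z^2$. The cost is therefore at most $\frac23e^{\beta_2}I$, with $\beta_2=\frac92z-6z^2$.

*(iii) The total cost.* Put $y=\beta_2-\beta_1=9z-15z^2$, which lies in $[0,9z]$. For $y\ge0$, the function $\ln(\frac23+\frac13e^{-y})$ has second derivative at most $\frac29$, so it is at most $-y/3+y^2/9$. Hence

$$\ln\Big(\frac13e^{\beta_1}+\frac23e^{\beta_2}\Big)\le\beta_2-\frac y3+9z^2=\frac32z+8z^2.$$

Finally, divide the measure by $nz=1-3z$ to dominate $\mathcal S_\sigma$ itself. The logarithm of the cost factor is then at most

$$\frac32z+8z^2+\sum_{k\ge1}\frac{(3z)^k}k\le\frac32\sum_{k\ge1}(3z)^k=\frac9{2n},$$

as a comparison of the coefficients of each power of $z$ shows. This proves Eq. (11).

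## Appendix C. Calculations for the delay distributions

*(i) Log-concave densities.* If the support is bounded, then $a=\infty$. In that case $F(l)=1$ for some $l$, and Eq. (10) gives unbounded rates. Otherwise the right derivative of the convex function $-\ln f$ increases to a limit $a\in(0,\infty]$. Then $-t^{-1}\ln f(t)\to a$, and integration shows that $a$ is the tail exponent. If $a$ is finite, the derivative never exceeds $a$, so $e^{at}f(t)$ is nondecreasing.

*(ii) EDM.* The formulas of Ref. [1] give $N_m=a/\ln(1/2q)$. At $q=0.01$, their five-qubit rate is $2N_m/(1+\ln3.75/\ln50)\approx0.38a$.

*(iii) LDM.* Here

$$-(\ln f)'=\frac3{2t}-\frac c{2t^2}\le\frac9{8c},$$

with equality at $t=2c/3$. Hence $Q_\leftrightarrow\le81/(16c)$ nats per unit time.

Also $F(t)={\rm erfc}\sqrt{c/2t}$, so $F(25c)\approx0.8415$ and $\varphi(25c)\approx2.43$. The second bound in Eq. (1) then exceeds $0.033/c$ qubits per unit time. The formulas of Ref. [1] give $N_m=2\pi q^2/c$, so $13.3N_m\approx0.0084/c$ at $q=0.01$.
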